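# A Short Proof of the Characterization of Simultaneous Comparability Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two graphs with a common induced subgraph are *simultaneous comparability graphs* if they have transitive orientations that agree on that subgraph. Jampani and Lubiw characterized such pairs in terms of composite classes, and in terms of decompositions obtained by deleting composite classes one at a time.

We give a short, self-contained proof of their theorem. It rests on one minimal counterexample argument, adapted from the lexicographic method of Hell and Huang, and on the fact that an intersection of transitive relations is transitive. The proof covers any number of graphs with a common core, and it shows that the classes may be deleted in any order.

## 1 Introduction

In a transitive orientation of a graph, the two edges of an induced path $a,b,c$ both enter $b$ or both leave $b$. So the direction of one edge forces the directions of others. When two graphs must be oriented consistently on a shared vertex set $X$, forcing can also pass from one graph to the other through the shared edges. A set of directed edges that force one another in this way is called a *composite class*.

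The main theorem of Jampani and Lubiw [5, Theorem 5] says that consistent transitive orientations exist exactly when no composite class contains an edge in both directions. It also says that the same test may be made on the classes found by repeatedly deleting a class and recomputing. The theorem underlies their algorithms for simultaneous comparability and permutation graphs.

Their proof follows Golumbic's treatment of a single graph [3]. It uses three lemmas from [3], an augmentation theorem, and six further lemmas, and most of the work goes into determining how classes merge after a deletion. The journal version [6] extends the approach to several graphs. Münch, Rutter and Stumpf [7] later solved the orientation problem in linear time, using modular decompositions, PQ-trees and 2-SAT.

The proof given here has four short lemmas and quotes no other result. It needs no augmenting edges, no modules and no analysis of merging.

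The closest earlier argument is that of Hell and Huang [4] for one graph. They orient each class according to its lexicographically first edge and rule out a smallest directed triangle, which reproves a theorem of Ghouila-Houri [2]. Charbit, Habib and Sorondo [1] recently adapted this method to temporal graphs. Our Lemma 2 and the use of a smallest triangle come from the same method. Applied unchanged, it fails for simultaneous graphs (see Section 3), and it does not address deletion. We add two ideas. First, the representative edge of each class is chosen with priority given to $X$. Second, the representatives are directed by a separate vertex order, which we are free to vary. Exchanging two consecutive vertices in that order then reverses a single class.

Section 1.1 contains the definitions. Section 2 proves the theorem and derives an algorithm, and Section 3 discusses the role of the shared vertices.

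### 1.1 Notation and Preliminaries

All graphs are finite and simple. Let $G_1,\dots,G_r$ be graphs with vertex sets $V_1,\dots,V_r$. Suppose that they all induce the same graph on a set $X$, and that $V_i\cap V_j=X$ for $i\ne j$. Their union $G$, taken together with the sets $V_i$ and $X$, is a *sunflower*. The setting of [5] is $r=2$.

Each $G_i$ is an induced subgraph of $G$, and every neighbor of a vertex of $V_i-X$ lies in $V_i$. In particular, every triangle of $G$ lies in some $G_i$.

An edge $\{a,b\}$ gives two *arcs*, $ab$ and $ba$, each the *reverse* of the other. An edge or arc is *shared* if both of its ends are in $X$. For a set of arcs $W$, let $W^{-1}$ be the set of their reverses. An *orientation* contains exactly one arc of each edge. We write $a\to b$ when $ab$ belongs to the orientation under discussion.

A set of arcs $W$ is *pseudo-transitive* if $ab,bc\in W$ implies $ac\in W$ whenever $a,b,c$ lie in a common $V_i$. Thus $G_1,\dots,G_r$ are simultaneous comparability graphs exactly when $G$ has a pseudo-transitive orientation. Reversal and intersection preserve pseudo-transitivity. Since there are no loops, a pseudo-transitive set $W$ satisfies $W\cap W^{-1}=\emptyset$.

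For arcs $ab$ and $a'b'$, write $ab\;\Gamma'\;a'b'$ if they lie in a common $G_i$ and either

- $a=a'$ and $b,b'$ are non-adjacent, or
- $b=b'$ and $a,a'$ are non-adjacent.

The equivalence classes generated by this symmetric relation are the *composite classes*, or simply *classes*. If $C$ is a class then so is $C^{-1}$. We call $C$ *proper* if $C\cap C^{-1}=\emptyset$. A class is a *super class* if it contains a shared arc, and a *base class* otherwise.

For a class $A$, let $G-A$ be the sunflower obtained by deleting the edges underlying $A$ from every $G_i$. Deleting edges keeps non-adjacent vertices non-adjacent, so the relation $\Gamma'$ persists between surviving arcs. This gives the following.

**Observation.** Every class of $G$ other than $A$ and $A^{-1}$ is contained in a class of $G-A$.

A *decomposition* of $G$ is a sequence $C_1,\dots,C_j$ obtained as follows. Start with $H_1=G$, let $C_k$ be any class of $H_k$, put $H_{k+1}=H_k-C_k$, and stop when no edges remain. It is an *S-decomposition* if it consists of base classes followed by super classes.

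## 2 Simultaneous Comparability Graphs

In this notation, the result of Jampani and Lubiw reads as follows.

**Theorem 1** (Jampani and Lubiw [5, Theorem 5]). *Let $r=2$, let $G_1$ and $G_2$ be comparability graphs, and fix an S-decomposition of $G$. Then these three conditions are equivalent: $G_1$ and $G_2$ are simultaneous comparability graphs; all classes of $G$ are proper; all members of the S-decomposition are proper. The same holds with "pseudo-transitive" in place of "proper".*

We prove a slightly stronger statement. It includes both versions of Theorem 1, because a pseudo-transitive class is proper.

**Theorem 2.** *For any sunflower $G$ and any decomposition $C_1,\dots,C_j$ of $G$, these three conditions are equivalent.*

1. *$G$ has a pseudo-transitive orientation.*
2. *Every class of $G$ is proper.*
3. *Each of $C_1,\dots,C_j$ is proper.*

*When they hold, every class of $G$, every $C_k$, and the orientation $C_1\cup\dots\cup C_j$ are pseudo-transitive.*

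The first lemma reduces the task to avoiding directed triangles. The second shows that an arc of a directed triangle can be moved along $\Gamma'$ while the third vertex stays fixed.

**Lemma 1.** *An orientation $T$ of $G$ is pseudo-transitive if and only if it is a union of classes and has no directed triangle.*

*Proof.* Call a path $a\to b\to c$ *open* if it lies in some $G_i$ and $a,c$ are non-adjacent. Every triangle lies in some $G_i$, so $T$ is pseudo-transitive exactly when it has no open path and no directed triangle.

An open path $a\to b\to c$ gives $ab\;\Gamma'\;cb$ with $ab\in T$ and $cb\notin T$. Conversely, if $e\;\Gamma'\;f$ with $e\in T$ and $f\notin T$, then $e$ and the reverse of $f$ form an open path. So $T$ has no open path exactly when it is a union of classes. □

**Lemma 2** (cf. [4]). *Let $T$ be an orientation that is a union of classes, and let $a\to b\to c\to a$. If $ab\;\Gamma'\;a'b'$ and $a,b,c,a',b'$ lie in a common $V_i$, then $a'\to b'\to c\to a'$.*

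*Proof.* We have $a'\to b'$, and $T$ has no open path. If $a'=a$, the path $c\to a\to b'$ shows that $b'$ is adjacent to $c$. Since $b,b'$ are non-adjacent, $bc\;\Gamma'\;b'c$, and so $b'\to c$. If $b'=b$, the path $a'\to b\to c$ shows that $a'$ is adjacent to $c$. Since $a,a'$ are non-adjacent, $ca\;\Gamma'\;ca'$, and so $c\to a'$. □

Now number the vertices $v_1,\dots,v_n$ **with those of $X$ first**, and give $v_t$ the weight $2^t$. The weight of an edge, arc or triangle is the total weight of its vertices. Distinct edges have distinct weights, and every shared edge is lighter than every unshared edge.

Suppose that all classes are proper. Then each class $C$ has a unique lightest arc, which we call its *seed*. The seed of $C^{-1}$ is the reverse of the seed of $C$, and the seed of a super class is shared.

Let $\prec$ be any linear order of the vertices, not necessarily related to the numbering. An arc $ab$ *ascends* if $a\prec b$. Define
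$$T_\prec=\text{the union of the classes whose seeds ascend.}$$
Exactly one of $C$ and $C^{-1}$ is included for each class $C$, so $T_\prec$ is an orientation of $G$.

**Lemma 3.** *Suppose that all classes of $G$ are proper. Then $T_\prec$ is pseudo-transitive if either*

*(a) the vertices of $X$ are consecutive in $\prec$, or*

*(b) every shared arc of $T_\prec$ ascends.*

*Proof.* Suppose that $T_\prec$ is not pseudo-transitive. By Lemma 1 it has a directed triangle. Let $\Delta$ be a lightest one.

**Claim.** *Let $ab$ be any arc of $\Delta$ and let $c$ be the third vertex. If $c\in X$, or if $ab$ is unshared, then $ab$ is a seed.*

If $ab$ is not a seed, take a shortest chain $ab=e_0\;\Gamma'\;e_1\;\Gamma'\cdots\Gamma'\;e_t$ that ends in an arc lighter than $ab$. We show by induction that each $e_s$ forms a directed triangle with $c$. Assume this for some $s<t$, and let $G_i$ contain $e_s$ and $e_{s+1}$. By Lemma 2 it suffices to check that $c\in V_i$.

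This is clear if $c\in X$. Otherwise $ab$ is unshared. The arc $e_s$ is at least as heavy as $ab$, so it is unshared too and has an end in $V_i-X$. That end is adjacent to $c$, so $c\in V_i$.

Thus $e_t$ and $c$ form a directed triangle lighter than $\Delta$. This contradiction proves the Claim.

Some arc of $\Delta$ does not ascend. Label $\Delta$ as $a\to b\to c\to a$ so that $ab$ is such an arc. It is not a seed, so the Claim gives $a,b\in X$ and $c\notin X$. Hence (b) fails. The arcs $bc$ and $ca$ are unshared, so by the Claim they are seeds. Therefore $b\prec c\prec a$, and (a) fails as well. □

To delete a class, we find two pseudo-transitive orientations that differ on that class alone, and intersect them.

**Lemma 4.** *Suppose that all classes of $G$ are proper, and let $A$ be one of them. Then $A$ is pseudo-transitive, and $G-A$ has a pseudo-transitive orientation.*

*Proof.* Let $uv$ be the seed of $A$. We choose an order $\prec$ in which $u$ immediately precedes $v$, and obtain $\prec'$ by exchanging $u$ and $v$. The choice is made so that Lemma 3 applies to both orders.

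*Case 1: $A$ is a super class.* Then $u,v\in X$. List $u$, then $v$, then the rest of $X$, then all other vertices. Both orders satisfy (a).

*Case 2: $A$ is a base class.* By Lemma 3(a), $G$ has a pseudo-transitive orientation $F$. List $X$ according to a linear extension of the partial order that $F$ induces on $X$. At most one of $u,v$ is in $X$, so we can insert the other vertices with $u$ immediately before $v$. Every shared arc of $F$ now ascends in both $\prec$ and $\prec'$.

By Lemma 1, a shared arc of $F$ lies in a super class contained in $F$. The seed of this class is a shared arc of $F$, so it ascends in both orders. Hence $T_\prec$ and $T_{\prec'}$ agree with $F$ on all shared edges, and both orders satisfy (b).

In either case $T_\prec$ and $T_{\prec'}$ are pseudo-transitive. The two orders differ only on the pair $\{u,v\}$, so $T_{\prec'}=(T_\prec-A)\cup A^{-1}$. It follows that
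$$A=T_\prec\cap T_{\prec'}^{-1}\qquad\text{and}\qquad T_\prec-A=T_\prec\cap T_{\prec'}$$
are pseudo-transitive. The second set is an orientation of $G-A$. □

*Proof of Theorem 2.*

(1) ⇒ (2). By Lemma 1, some orientation is a union of classes. It contains exactly one arc of each edge, so no class contains both.

(2) ⇒ (1). Apply Lemma 3(a) to an order that lists $X$ first.

(1) ⇒ (3). If $H_k$ has a pseudo-transitive orientation, then its classes are proper, by (1) ⇒ (2). By Lemma 4, $C_k$ is pseudo-transitive and $H_{k+1}$ has a pseudo-transitive orientation. By induction, every $C_k$ is pseudo-transitive and hence proper.

(3) ⇒ (2). By repeated use of the Observation, every class of $G$ is contained in some $C_k$ or $C_k^{-1}$, and is therefore proper.

This proves the equivalence. When the conditions hold, Lemma 4 shows that the classes of $G$ are pseudo-transitive, and we have just seen the same for the $C_k$.

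For their union we use induction on $j$, as in [5]. The case $j=0$ is trivial. For $j\ge1$, the set $T'=C_2\cup\dots\cup C_j$ is by induction a pseudo-transitive orientation of $G-C_1$. By Lemma 1 and the Observation, $T=C_1\cup T'$ is a union of classes of $G$. A directed triangle of $T$ would have two consecutive arcs in $C_1$ or two in $T'$. Both sets are pseudo-transitive, so the reverse of the third arc would also lie in $T$, which is impossible. By Lemma 1, $T$ is pseudo-transitive. □

Lemma 3 also yields an orientation algorithm that never deletes or merges classes.

**Algorithm 1**

1. Number the vertices $v_1,\dots,v_n$ with those of $X$ first, and set $T=\emptyset$.
2. **For** each edge $\{v_s,v_t\}$ with $s<t$, in increasing order of $t$ and then of $s$:
   - **If** $T$ already orients this edge, skip it.
   - Otherwise compute the class $C$ of $G$ that contains $v_sv_t$.
   - **If** $C$ is not proper, return NO. Otherwise add $C$ to $T$.
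3. **Return** $T$.

A NO answer is correct by Theorem 2. Otherwise all classes are proper. The edges are scanned in order of increasing weight, so the output is $T_\prec$ for $v_1\prec\dots\prec v_n$, which is pseudo-transitive by Lemma 3(a).

Let $G$ have $m$ edges, and discard isolated vertices. With an adjacency matrix, the arcs $\Gamma'$-related to a given arc can be listed in $O(n)$ time. Each arc is processed at most once, so the running time is $O(nm)$. This matches the bound in [5], without the disjoint-set data structure used there.

## 3 Discussion

The priority given to $X$ cannot simply be dropped. Let $G_1$ be the triangle $abc$, let $G_2$ be the path $a,b,d$, and let $X=\{a,b\}$. The classes are $\{ab,db\}$, $\{bc\}$, $\{ca\}$ and their reverses, so all are proper. If the sequence $d,b,c,a$ is used both as the numbering and as $\prec$, the ascending seeds are $db$, $bc$ and $ca$. The resulting orientation contains the directed triangle $a\to b\to c\to a$.

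The proof in [5] relies on deleting base classes before super classes. Theorem 2 shows that the result holds for every order of deletion, as it does in Golumbic's theorem for one graph [3], which is the case $r=1$.

The sunflower structure is what keeps the vertex $c$ in the right graph in the Claim of Lemma 3. When several graphs may overlap arbitrarily, deciding whether they have consistent transitive orientations is NP-complete [7]. So, unless P = NP, no efficiently testable condition such as (2) characterizes that case.
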